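\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Large AF algebras with small commutative subalgebras]{A note on large AF algebras with only separable commutative subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite cardinal $\kappa$ we construct a simple AF algebra of density $\kappa$, and a hyperfinite II$_1$ factor of density $\kappa$, all of whose commutative subalgebras are separable. A type I $C^*$-algebra of density $\kappa$ with this property is shown to exist precisely when $\kappa\leq 2^{\aleph_0}$. We also find $2^{\aleph_0}$ orthogonal projections in the Calkin algebra no uncountably many of which have commuting lifts, and determine which coronas of $\sigma$-unital algebras contain such a family of positive elements. All results are proved in ZFC.
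\end{abstract}

\maketitle

\section*{Background}

The density of a $C^*$-algebra is the least cardinality of a dense subset. A $C^*$-algebra is AF if it has a directed family of finite-dimensional subalgebras with dense union, and approximately matricial if these can be taken to be full matrix algebras (see \cite{farah-katsura}). Subalgebras are always self-adjoint, and $\cc$ stands for $2^{\aleph_0}$.

Dixmier asked whether a non-separable $C^*$-algebra must have a non-separable commutative subalgebra. Akemann and Doner \cite{akemann-doner} used the continuum hypothesis to find a counterexample which is an AF subalgebra of $\ell_\infty(M_2)$. Popa \cite[Corollary 6.7]{popa} showed in ZFC that the reduced $C^*$-algebras of uncountable free groups are counterexamples too. These can have any uncountable density, but they are not nuclear.

The known nuclear examples are much smaller. Bice and Koszmider \cite{bice-koszmider} carried out the Akemann-Doner construction in ZFC, with density $\aleph_1$. Guzm\'an, Hru\v s\'ak and Koszmider \cite{ghk} proved that ZFC does not decide whether that construction can produce an example of density $\cc$. Suzuki \cite{suzuki} applied Popa's method to amenable groups, namely iterated wreath products, to obtain prime hyperfinite factors and tensorially prime simple AF algebras. Iterating $\omega_1$ times gives a union of countable malnormal subgroups, which is also what is needed to keep commutative subalgebras separable, so at density $\aleph_1$ simple AF examples are implicit in his work. Any longer iteration contains an uncountable abelian subgroup. We know of no earlier nuclear example of density greater than $\cc$, under any set-theoretic hypothesis.

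Our main result, Theorem \ref{main}, shows that there is no bound at all. For every infinite $\kappa$ there is an approximately matricial algebra of density $\kappa$ with only separable commutative subalgebras. It is simple, has a unique trace, and each of its separable subalgebras lies in a copy of the CAR algebra. Its tracial completion is a hyperfinite II$_1$ factor of density $\kappa$ whose commutative von Neumann subalgebras are all separable. So this feature of the free group algebras has nothing to do with their non-amenability.

The algebra is a twisted group algebra of a locally finite $2$-group which retains just enough freeness for Popa's orthogonality argument. The way we build the group from retractions and elementary abelian extensions is adapted from the retractive simplices of $p$-groups of Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\c atkowski \cite{abjlms}. The freeness in question, Proposition \ref{no-square}, is a condition of the kind studied by Otto \cite{otto}, who constructed finite groups without short coset cycles. No results from these papers are assumed.

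For type I algebras, such as those of Akemann and Doner, the answer is different. We show in Theorem \ref{type-one} that the possible densities are exactly those up to $\cc$, and that $\cc$ is attained in ZFC by an AF subalgebra of $\ell_\infty(M_2)$. This does not conflict with \cite{ghk}, since our generators, unlike those of Akemann and Doner, need not be constant on their supports.

The last section concerns lifting. Extending \cite[Theorem 5.35]{farah-wofsey}, Bice and Koszmider found $\aleph_1$ orthogonal projections in the Calkin algebra no uncountably many of which have commuting lifts. Vaccaro \cite{vaccaro} found $\aleph_1$ such positive elements in the corona of any primitive, non-unital, $\sigma$-unital algebra. Theorem \ref{corona} replaces $\aleph_1$ by $\cc$, which is optimal for the Calkin algebra, and replaces primitivity by a necessary and sufficient condition.

\section{Locally Finite Groups}

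Fix an infinite cardinal $\kappa$. Let $I_0$ be a set of $\kappa$ letters and put $w_i=1$ for $i\in I_0$. To obtain $I_{n+1}$ from $I_n$, add a new letter $i$ for each element $w$ of the free group on $I_n$, and put $w_i=w$. Let $W$ be the free group on $I=\bigcup_nI_n$. Then $|W|=\kappa$ and every element of $W$ is of the form $w_i$.

For $F\subseteq I$ let $W_F$ be the subgroup generated by $F$, and let $\rho_F:W\to W_F$ be the homomorphism deleting all letters outside $F$. Thus $\rho_E\rho_F=\rho_{E\cap F}$. Call $F$ \emph{closed} if $w_i\in W_F$ for all $i\in F$, and let $\F$ be the family of finite closed sets. Unions and intersections of closed sets are closed. By induction on $n$, each finite subset of $I_n$ lies in a finite closed subset of $I_n$. So $\F$ is directed and covers $I$, and for each $i\in I$ there is $D_i\in\F$ with $w_i\in W_{D_i}$ and $i\notin D_i$.

\begin{definition}\label{group}
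By recursion on $|F|$, define normal subgroups $K_F$ and $N_F$ of $W_F$, for $F\in\F$, as follows.
\begin{itemize}
\item $K_F$ consists of those $w\in W_F$ such that $\rho_C(w)\in N_C$ for all $C\in\F$ with $C\subsetneq F$.
\item $N_F$ is the normal closure in $W_F$ of the relators
\[w^2\quad(w\in K_C,\ C\in\F,\ C\subseteq F)\qquad\text{and}\qquad r_i=iw_ii^{-1}w_i^{-1}\quad(i\in F).\]
\end{itemize}
Let $N=\bigcup_{F\in\F}N_F$, which is the normal closure in $W$ of all the relators. Let $G=W/N$ and, for closed $E$, let $G_E$ be the image of $W_E$ in $G$.
\end{definition}

The squares make $G$ locally finite. The relators $r_i$ are there only to make the algebra of the next section matricial.

\begin{lemma}\label{basic} $ $
\begin{enumerate}
\item For closed $E$, the map $\rho_E$ induces a retraction of $G$ onto $G_E$, which we also denote by $\rho_E$.
\item For closed $E$ and $F$ we have $G_E\cap G_F=G_{E\cap F}$.
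\item For $F\in\F$, the group $G_F$ is a finite $2$-group.
\item $|G|=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\rho_E[N_F]\subseteq N_{E\cap F}$ for closed $E$ and $F\in\F$. As $\rho_E[W_F]=W_{E\cap F}$, it suffices to check the relators. Let $w\in K_C$ with $C\subseteq F$. If $C\subseteq E$ then $\rho_E(w^2)=w^2\in N_{E\cap F}$. Otherwise $E\cap C\subsetneq C$, so already $\rho_E(w)=\rho_{E\cap C}(w)\in N_{E\cap C}\subseteq N_{E\cap F}$. Also, $\rho_E(r_i)$ is $r_i$ if $i\in E$ and is $1$ if $i\notin E$. This proves the claim, and with it (1). Then (2) follows from $\rho_E\rho_F=\rho_{E\cap F}$.

The claim also gives $N\cap W_F=N_F$, so $G_F\cong W_F/N_F$ for $F\in\F$. We prove (3) by induction on $|F|$. The group $W_F/K_F$ embeds in the product of the $G_C$ over closed $C\subsetneq F$, so it is a finite $2$-group. Hence $K_F$ is finitely generated. Every element of $K_F$ has its square in $N_F$, so the image of $K_F$ in $G_F$ is a finite elementary abelian $2$-group, and (3) follows.

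Lastly, for $i\in I_0$ the set $\{i\}$ is closed and $G_{\{i\}}\cong\Z/2\Z$. By (2), these $\kappa$ subgroups are distinct.
\end{proof}

The next property would be immediate if $G_E$ and $G_F$ generated their amalgamated free product. The point is that it survives in $G$.

\begin{proposition}\label{no-square}
If $E$ and $F$ are closed, $g\in G_E\setminus G_F$ and $h\in G_F\setminus G_E$, then
\[gh\notin G_FG_E.\]
\end{proposition}

\begin{proof}
Define $\phi:W\to G_E\times G_F$ by $\phi(w)=(\rho_E(w)N,\rho_F(w)N)$, and put $\Delta=\{(k,k):k\in G_{E\cap F}\}$. Let $V$ be the vector space over $\Z/2\Z$ whose basis is the set of left cosets of $\Delta$ in $G_E\times G_F$, and let $\xi$ be the basis vector $\Delta$. As $\phi$ is trivial on $N$, both $W$ and $G$ act on $V$ through $\phi$, permuting the basis. Note that $G_{E\cap F}$ fixes $\xi$ and that, for $k\in G$,
\begin{equation}\label{stabilizer}
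k\xi=\xi\quad\Longrightarrow\quad\rho_E(k),\,\rho_F(k)\in G_{E\cap F}.
\end{equation}

As $W$ is free, there is a homomorphism $\theta:W\to V\rtimes(G_E\times G_F)$ of the form $\theta(w)=(d(w),\phi(w))$ with $d(i)=i\xi+\xi$ for $i\in E$ and $d(i)=0$ for $i\notin E$. So $d(vw)=d(v)+v\,d(w)$. Since the letters in $E\cap F$ fix $\xi$, we have
\begin{equation}\label{cocycle}
d(w)=w\xi+\xi\quad\text{for }w\in W_E,\qquad d(w)=0\quad\text{for }w\in W_F.
\end{equation}
In particular, $\theta$ is trivial on $N\cap W_E$ and on $N\cap W_F$.

We claim that $\theta$ kills every relator. If $i\in E\cup F$ then $r_i$ lies in $W_E$ or $W_F$, and otherwise $\theta(i)=1$. Either way $\theta(r_i)=1$. Now take $w\in K_C$. If $C\subseteq E$ or $C\subseteq F$ then $w^2$ lies in $N\cap W_E$ or $N\cap W_F$. Otherwise $C\cap E$ and $C\cap F$ are proper subsets of $C$, so $\phi(w)=1$ by the definition of $K_C$. Then $\theta(w)\in V$, and so $\theta(w^2)=1$. This proves the claim, and we may regard $d$ as a function on $G$.

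Suppose that $gh=h'g'$ with $h'\in G_F$ and $g'\in G_E$. Applying $d$ and using \eqref{cocycle},
\[g\xi+\xi=h'(g'\xi+\xi)=gh\xi+h'\xi.\]
Neither $\rho_E(g)=g$ nor $\rho_E(gh)=g\rho_{E\cap F}(h)$ lies in $G_{E\cap F}$, so $g\xi\neq\xi$ and $gh\xi\neq\xi$, by \eqref{stabilizer}. Comparing coefficients of $\xi$ gives $h'\xi=\xi$, whence $h'=\rho_F(h')\in G_{E\cap F}$. But then $h=g^{-1}h'g'\in G_E$, a contradiction.
\end{proof}

The group-theoretic form of our main result follows at once.

\begin{corollary}
$G$ is a locally finite $2$-group of cardinality $\kappa$ whose abelian subgroups are all countable.
\end{corollary}

\begin{proof}
Given an infinite abelian subgroup $H$, take a countable closed $J$ with $H\cap G_J$ infinite. If there were $h\in H\setminus G_J$, we could take $F\in\F$ with $h\in G_F$ and then $g\in(H\cap G_J)\setminus G_F$. Now $gh=hg$ contradicts Proposition \ref{no-square}. So $H\subseteq G_J$.
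\end{proof}

To get a simple $C^*$-algebra we will twist $G$ by signs.

\begin{proposition}\label{signs}
There is a group $\widetilde G$ with a central element $z$ of order two such that $\widetilde G/\{1,z\}=G$ and each $g\in\widetilde G\setminus\{1,z\}$ is conjugate to $zg$.
\end{proposition}

\begin{proof}
Let $I'=\{i\in I:w_i\notin N\}$ and fix $i\in I'$. Let $\lambda$ be the representation of $W$ on $\ell_2(G_{D_i})$ in which $w$ acts as left translation by $\rho_{D_i}(w)N$. It is trivial on $N$. As $w_iN$ is a non-trivial element of the $2$-group $G_{D_i}$, the operator $\lambda(w_i)$ permutes the basis in cycles of even length. Alternating signs along these cycles, we get a diagonal operator $S$ with entries $\pm1$ and $S\lambda(w_i)=-\lambda(w_i)S$.

Define a representation $\sigma_i$ of $W$ by $\sigma_i(i)=S$ and $\sigma_i(j)=\lambda(j)$ for letters $j\neq i$. Then $\sigma_i(w)=\lambda(w)$ whenever $i$ does not occur in $w$. As $\lambda(i)=1$, in general $\sigma_i(w)$ is $\lambda(w)$ times a diagonal operator with entries $\pm1$. We evaluate $\sigma_i$ on the relators.
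\begin{itemize}
\item Let $w\in K_C$. If $i\notin C$ then $\sigma_i(w^2)=\lambda(w^2)=1$. If $i\in C$ then $C\cap D_i\subsetneq C$, so $\lambda(w)=1$. Then $\sigma_i(w)$ is diagonal and again $\sigma_i(w^2)=1$.
\item If $j\in D_i$ then $r_j\in W_{D_i}$, so $\sigma_i(r_j)=\lambda(r_j)=1$. If $j\notin D_i\cup\{i\}$ then $\sigma_i(j)=1$, so $\sigma_i(r_j)=1$.
\item $\sigma_i(r_i)=-1$, by the choice of $S$.
\end{itemize}
Thus $\sigma_i$ restricts to a homomorphism $N\to\{\pm1\}$ which is invariant under conjugation by $W$. For $w\in N$ we have $\sigma_i(w)=1$ unless $i$ occurs in $w$. So $\chi(w)=\prod_{i\in I'}\sigma_i(w)$ defines another such homomorphism, and $\chi(r_i)=-1$ for all $i\in I'$.

Let $\widetilde G=W/\ker\chi$ and let $z$ be the non-trivial element of $N/\ker\chi$. Any $g\in\widetilde G\setminus\{1,z\}$ is the image of $w_i$ for some $i\in I'$, and the image of $i$ conjugates $g$ to $zg$.
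\end{proof}

\section{The Matricial Construction}

\begin{definition} $ $
\begin{itemize}
\item $\widetilde G$ acts by left translation on $\{\eta\in\ell_2(\widetilde G):\eta(zg)=-\eta(g)\text{ for all }g\}$.
\item For $g\in G$, $u_g$ is the unitary by which a fixed preimage of $g$ acts, with $u_1=1$. Thus $u_gu_h=\pm u_{gh}$.
\item For closed $J$, $A_J$ is the $C^*$-algebra and $\RR_J$ is the von Neumann algebra generated by $(u_g)_{g\in G_J}$.
\item $A=A_I$ and $\RR=\RR_I$.
\end{itemize}
\end{definition}

As a direct summand of the group von Neumann algebra of $\widetilde G$, the algebra $\RR$ has a faithful normal tracial state $\tau$ with $\tau(u_g)=0$ for $g\neq1$. Write $\langle x,y\rangle=\tau(y^*x)$, and $\|\cdot\|_2$ for the corresponding norm. Density and separability of von Neumann subalgebras of $\RR$ refer to this norm.

The $u_g$ form an orthonormal basis of $L^2(\RR,\tau)$, so each $x\in\RR$ has a countable support $\supp(x)=\{g\in G:\langle x,u_g\rangle\neq0\}$. If $x$ or $y$ has finite support then $\supp(xy)\subseteq\supp(x)\supp(y)$. The trace-preserving conditional expectation $\E_J:\RR\to\RR_J$ deletes the coefficients outside $G_J$. Hence $x\in\RR_J$ if and only if $\supp(x)\subseteq G_J$. As $\E_J$ is contractive in operator norm, $\E_J[A]=A_J$.

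\begin{lemma}\label{matrix}
For each $F\in\F$ there are $F'\in\F$ and $B\cong M_{2^n}$, for some $n$, with $A_F\subseteq B\subseteq A_{F'}$.
\end{lemma}

\begin{proof}
By Proposition \ref{signs} there is $F'\in\F$ containing $F$ such that $u_g$ is unitarily conjugate to $-u_g$ in $A_{F'}$, for all $g\in G_F\setminus\{1\}$. So every tracial state of $A_{F'}$ agrees with $\tau$ on $A_F$.

Let $\psi_1,\ldots,\psi_k$ be the irreducible representations of the finite-dimensional algebra $A_{F'}$, with dimensions $d_1\leq\ldots\leq d_k$. They give irreducible representations of a finite $2$-group, the preimage of $G_{F'}$ in $\widetilde G$. So each $d_l$ is a power of $2$, and in particular a multiple of $d_1$. The normalized characters of the $\psi_l$ agree on $A_F$, so $\psi_l|A_F$ is equivalent to the sum of $d_l/d_1$ copies of $\psi_1|A_F$. We can therefore identify $A_{F'}$ with $\bigoplus_lM_{d_1}\otimes M_{d_l/d_1}$ in such a way that each $a\in A_F$ becomes $(\psi_1(a)\otimes1)_l$. Take $B=\{(b\otimes1)_l:b\in M_{d_1}\}$.
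\end{proof}

The following is Popa's orthogonality argument from \cite{popa}, with Proposition \ref{no-square} in place of freeness.

\begin{lemma}\label{commutant}
Let $J$ be closed and let $v\in\RR_J$. Suppose that $p=v^*v=vv^*$ is a projection and $\tau(v^n)=0$ for all $n\geq1$. Then every $a\in p\RR p$ commuting with $v$ lies in $\RR_J$.
\end{lemma}

\begin{proof}
Put $x=a-\E_J(a)$. As $\E_J$ is an $\RR_J$-bimodule map, $x$ commutes with $v$ and $px=x$. So $\|x\|_2^2=\langle v^nx,xv^n\rangle$ for all $n\geq1$.

Given $\epsilon>0$, take $F\in\F$ such that $y=\E_F(x)$ satisfies $\|x-y\|_2<\epsilon$, and put $b_n=\E_F(v^n)$. The sequence $(v^n)_{n\geq1}$ is bounded and orthogonal in $L^2(\RR,\tau)$ and $G_F$ is finite, so $\|b_n\|\to0$. Moreover
\[\supp((v^n-b_n)y)\subseteq(G_J\setminus G_F)(G_F\setminus G_J)\qquad\text{and}\qquad\supp(yv^n)\subseteq G_FG_J.\]
These sets are disjoint, by Proposition \ref{no-square}. Hence $\langle v^ny,yv^n\rangle=\langle b_ny,yv^n\rangle\to0$. On the other hand, $\|y\|_2\leq\|x\|_2$ gives
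\[|\langle v^nx,xv^n\rangle-\langle v^ny,yv^n\rangle|\leq2\epsilon\|x\|_2.\]
Thus $\|x\|_2\leq2\epsilon$. As $\epsilon$ was arbitrary, $x=0$.
\end{proof}

\begin{theorem}\label{main}
For every infinite cardinal $\kappa$, the algebras $A$ and $\RR$ have the following properties.
\begin{enumerate}
\item $A$ is a unital approximately matricial $C^*$-algebra of density $\kappa$, so it is simple, nuclear and has a unique tracial state. Every separable subalgebra of $A$ lies in a unital copy of the CAR algebra inside $A$.
\item $\RR$ is a hyperfinite II$_1$ factor of density $\kappa$.
\item Every commutative von Neumann subalgebra of $\RR$ is separable.
\item Every commutative $C^*$-subalgebra of $A$ is norm separable.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\kappa$ unitaries $u_g$ are orthonormal and have dense span, so both densities equal $\kappa$. The algebras $B$ from Lemma \ref{matrix} form a directed family with dense union in $A$. Any separable subalgebra lies in the closed union of a strictly increasing sequence of them, which is a copy of the CAR algebra. This proves (1). Their union is also weakly dense in $\RR$, so $\tau$ is the only normal tracial state of $\RR$, and (2) follows.

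Let $Z$ be a commutative von Neumann subalgebra of $\RR$, which we may assume contains $1$. As $\tau$ is faithful, $Z$ has only countably many minimal projections. Let $1-p$ be their sum. If $p\neq0$ then $Zp$ is the $L^\infty$ space of a finite atomless measure, so it has a unitary $v$ which is uniformly distributed on the circle. If $p=0$, let $v=0$. In both cases $v^*v=vv^*=p$ and $\tau(v^n)=0$ for $n\geq1$.

Take a countable closed $J$ such that $G_J$ contains the supports of $v$ and of all minimal projections of $Z$. Then $Z(1-p)\subseteq\RR_J$, while $Zp\subseteq\RR_J$ by Lemma \ref{commutant}. So $Z\subseteq\RR_J$, and (3) follows since $G_J$ is countable.

Finally, let $C$ be a commutative $C^*$-subalgebra of $A$ and take $J$ as above for $Z=C''$. Then $C=\E_J[C]\subseteq\E_J[A]=A_J$, which is norm separable.
\end{proof}

\section{The Type I Construction}

Let $T=2^{<\N}$ be the tree of finite binary sequences. For distinct $x,y\in2^\N$, let $x\wedge y\in T$ be their longest common initial segment. Each branch $x$ splits into the nodes where it turns left and those where it turns right, and these pairs of sets form the standard perfect Luzin gap (see \cite{todorcevic}). We use them in place of the Luzin family of \cite{bice-koszmider}. A related family of $\aleph_1$ projections in $\ell_\infty(M_2)$ appears in \cite[Proposition 7.3]{farah}. From now on $[a,b]=ab-ba$.

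\begin{definition} $ $
\begin{itemize}
\item $p_0,p_1\in M_2$ are the projections onto the lines spanned by $(1,0)$ and $(1,1)$, so that $\|[p_0,p_1]\|=\frac12$.
\item For $x\in2^\N$, $P_x\in\ell_\infty(T,M_2)$ is the projection with $P_x(x|n)=p_{x(n)}$ for $n\in\N$, and $P_x(s)=0$ at all other nodes $s$.
\item For $X\subseteq2^\N$, $L_X$ is the $C^*$-algebra generated by $c_0(T,M_2)$ and $(P_x)_{x\in X}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{tree}
For infinite $X$, the algebra $L_X$ is AF, has density $|X|$ and has only separable commutative subalgebras.
\end{proposition}

\begin{proof}
If the members of a finite $Y\subseteq X$ have distinct restrictions to $m$, then $(P_x)_{x\in Y}$ and the functions supported on nodes of length less than $m$ generate a finite-dimensional algebra. So $L_X$ is AF. Modulo the separable ideal $c_0(T,M_2)$, the $P_x$ are non-zero orthogonal projections. So the quotient is $c_0(X)$ and the density is $|X|$.

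Suppose that $C\subseteq L_X$ is a non-separable commutative $C^*$-subalgebra. Its image in $c_0(X)$ is non-separable and, like any $C^*$-subalgebra of $c_0(X)$, is generated by the characteristic functions of a family $\mathcal S$ of disjoint non-empty finite sets. So $\mathcal S$ is uncountable. For $S\in\mathcal S$ choose $x_S\in S$ and $c_S\in c_0(T,M_2)$ with
\[a_S=c_S+\sum_{x\in S}P_x\in C.\]
Choose $m_S$ so that the members of $S$ have distinct restrictions to $m_S$ and $\|c_S(s)\|<\frac1{10}$ whenever $s$ has length at least $m_S$.

As $T$ is countable, there are distinct $S,S'\in\mathcal S$ with $x_S|m_S=x_{S'}|m_{S'}$. The node $s=x_S\wedge x_{S'}$ extends this one, so it lies on no branch from $S\cup S'$ other than $x_S$ and $x_{S'}$. Hence the commuting matrices $a_S(s)$ and $a_{S'}(s)$ are within $\frac1{10}$ of $p_0$ and $p_1$, in some order. This gives $\|[p_0,p_1]\|\leq\frac4{10}+\frac2{100}<\frac12$, a contradiction.
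\end{proof}

A positive element $h$ of a $C^*$-algebra $B$ is \emph{abelian} if $hBh$ is commutative. We will use the standard facts that $C^*$-subalgebras of type I algebras are of type I, and that non-zero type I algebras have non-zero abelian elements (see \cite[\S\S6.1--6.2]{pedersen}).

\begin{theorem}\label{type-one}
Let $\kappa$ be an infinite cardinal. There is a type I $C^*$-algebra of density $\kappa$ with only separable commutative subalgebras if and only if $\kappa\leq\cc$. In that case it can be chosen to be an AF subalgebra of $\ell_\infty(M_2)$.
\end{theorem}

\begin{proof}
For $\kappa\leq\cc$ use Proposition \ref{tree}. Conversely, let $B$ be of type I with only separable commutative subalgebras. We show that $|B|\leq\cc$.

Take a maximal family $(h_n)$ of pairwise orthogonal abelian elements of norm one. It generates a commutative algebra, so it is countable. Consider the hereditary subalgebra $B_0=\{b\in B:bh_n=h_nb=0\text{ for all }n\}$. For positive $h\in B_0$ we have $hBh\subseteq\overline{hB_0h}$, so abelian elements of $B_0$ are abelian in $B$. By maximality, $B_0=\{0\}$. If $bh_n=0$ for all $n$ then $b^*b\in B_0$, so $b=0$. Using this and its adjoint form, we see that the linear map $b\mapsto(h_mbh_n)_{m,n}$ is injective. It therefore suffices to show that each $Y=h_mBh_n$ has cardinality at most $\cc$.

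The algebras $\overline{h_mBh_m}$ and $\overline{h_nBh_n}$ are commutative, hence separable. The second contains $\{y^*y:y\in Y\}$, so there is a sequence $(y_k)$ in $Y$ with $(y_k^*y_k)$ dense in this set. If $y\in Y$ and $yy_k^*=0$ for all $k$, then $yy^*y=0$ and so $y=0$. Thus $y\mapsto(yy_k^*)_k$ is a linear injection of $Y$ into $(\overline{h_mBh_m})^\N$, which has cardinality $\cc$.
\end{proof}

\section{The Corona Construction}

Let $\M(B)$ be the multiplier algebra of a $C^*$-algebra $B$, and let $\pi$ be the quotient map onto the corona $\M(B)/B$.

\begin{theorem}\label{corona}
For a $\sigma$-unital $C^*$-algebra $B$, exactly one of the following holds.
\begin{enumerate}
\item Some commutative $C^*$-subalgebra of $\M(B)$ is mapped by $\pi$ onto the whole corona.
\item The corona contains $\cc$ pairwise orthogonal non-zero positive elements, no uncountably many of which have pairwise commuting lifts in $\M(B)$.
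\end{enumerate}
If $B$ has real rank zero, the elements in (2) can be taken to be projections.
\end{theorem}

\begin{proof}
Clearly (1) and (2) are incompatible. Take an approximate unit $(e_n)$ of positive contractions with $e_me_n=e_n$ for $n<m$, and put
\[B_{n,m}=\overline{(e_m-e_n)B(e_m-e_n)}.\]
Note that $e_lB_{n,m}=\{0\}$ for $l<n<m$.

Suppose first that, for some $n$, all $B_{n,m}$ with $m>n$ are commutative. For $a\in\M(B)$, the bounded sequence $(e_m-e_n)a(e_m-e_n)\in B_{n,m}$ converges strictly to $(1-e_n)a(1-e_n)$. So the closure of $(1-e_n)\M(B)(1-e_n)$ is commutative, and it witnesses (1).

Otherwise there are $n_0<m_0<n_1<m_1<\ldots$ with every $B_{n_k,m_k}$ non-commutative. Reindex these algebras as $(B_s)_{s\in T}$. They are pairwise orthogonal, and each $e_l$ annihilates all but finitely many of them. Each $B_s$ has an irreducible representation of dimension at least two. Approximating copies of $p_0$ and $p_1$ there by Kaplansky's density theorem, we get positive contractions $p_{s,0},p_{s,1}\in B_s$ with
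\begin{equation}\label{third}
\|[p_{s,0},p_{s,1}]\|>\tfrac13.
\end{equation}
If $B$ has real rank zero then so does its hereditary subalgebra $B_s$ (see \cite{brown-pedersen}), so the positive contractions of $B_s$ lie in the closed convex hull of its projections. By bilinearity of the commutator, we can then choose $p_{s,0}$ and $p_{s,1}$ to be projections.

For $x\in2^\N$, the series
\[Q_x=\sum_{n\in\N}p_{x|n,\,x(n)}\]
converges strictly to a positive contraction, which is a projection if its terms are. By \eqref{third} each term has norm greater than $\frac16$, so $\|(1-e_l)Q_x\|\geq\frac16$ for all $l$, and $\pi(Q_x)\neq0$. For $x\neq y$ and $s=x\wedge y$, we have
\[Q_xQ_y\in B\qquad\text{and}\qquad[Q_x,Q_y]=\pm[p_{s,0},p_{s,1}].\]
In particular the $\pi(Q_x)$ are pairwise orthogonal.

Let $X\subseteq2^\N$ be uncountable and let $c_x\in B$ for $x\in X$. For some $l$, the element $h=1-e_l$ satisfies $\|hc_x\|,\|c_xh\|<\frac1{20}$ for infinitely many $x\in X$. Among these there are pairs with arbitrarily long common initial segments, so we can pick two, $x$ and $y$, such that $e_l$ annihilates $B_{x\wedge y}$. Then $h[Q_x,Q_y]h=[Q_x,Q_y]$, and hence
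\[\|h[Q_x+c_x,Q_y+c_y]h\|>\tfrac13-\tfrac4{20}-\tfrac2{400}>0.\]
So the lifts $Q_x+c_x$ and $Q_y+c_y$ do not commute, which proves (2).
\end{proof}

The algebra of compact operators on $\ell_2$ has real rank zero and its corona is not commutative, so we obtain the following. It is best possible, as the Calkin algebra has cardinality $\cc$ and countable families of commuting projections in it do have commuting lifts \cite[Lemma 5.34]{farah-wofsey}.

\begin{corollary}
The Calkin algebra contains $\cc$ pairwise orthogonal projections, no uncountably many of which lift to pairwise commuting operators.
\end{corollary}

\begin{thebibliography}{20}

\bibitem{akemann-doner} C. Akemann, J. Doner, \emph{A nonseparable $C^*$-algebra with only separable abelian $C^*$-subalgebras}. Bull. London Math. Soc. 11 (1979), 279--284.

\bibitem{abjlms} G. Arzhantseva, M. Bridson, T. Januszkiewicz, I. Leary, A. Minasyan, J. \'Swi\c atkowski, \emph{Infinite groups with fixed point properties}. Geom. Topol. 13 (2009), 1229--1263.

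\bibitem{bice-koszmider} T. Bice, P. Koszmider, \emph{A note on the Akemann-Doner and Farah-Wofsey constructions}. Proc. Amer. Math. Soc. 145 (2017), 681--687.

\bibitem{brown-pedersen} L. Brown, G. Pedersen, \emph{$C^*$-algebras of real rank zero}. J. Funct. Anal. 99 (1991), 131--149.

\bibitem{farah} I. Farah, \emph{Logic and operator algebras}. Proceedings of the ICM, Seoul, 2014. arXiv:1404.4978.

\bibitem{farah-katsura} I. Farah, T. Katsura, \emph{Nonseparable UHF algebras I: Dixmier's problem}. Adv. Math. 225 (2010), 1399--1430.

\bibitem{farah-wofsey} I. Farah, E. Wofsey, \emph{Set theory and operator algebras}. Appalachian Set Theory 2006--2012, LMS Lecture Note Series 406.

\bibitem{ghk} O. Guzm\'an, M. Hru\v s\'ak, P. Koszmider, \emph{On $\mathbb R$-embeddability of almost disjoint families and Akemann-Doner $C^*$-algebras}. Fund. Math. 254 (2021), 15--47.

\bibitem{otto} M. Otto, \emph{Highly acyclic groups, hypergraph covers, and the guarded fragment}. J. ACM 59 (2012), no. 1.

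\bibitem{pedersen} G. Pedersen, \emph{$C^*$-algebras and their automorphism groups}. Academic Press, 1979.

\bibitem{popa} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}. J. Operator Theory 9 (1983), 253--268.

\bibitem{suzuki} Y. Suzuki, \emph{Rigid sides of approximately finite dimensional simple operator algebras in non-separable category}. arXiv:1809.08810.

\bibitem{todorcevic} S. Todor\v cevi\'c, \emph{Analytic gaps}. Fund. Math. 150 (1996), 55--66.

\bibitem{vaccaro} A. Vaccaro, \emph{Obstructions to lifting abelian subalgebras of corona algebras}. Pacific J. Math. 302 (2019). arXiv:1611.06272.

\end{thebibliography}

\end{document}
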